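\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\dint}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Absorption by Brownian Convex Hulls]{Absorption by Brownian Convex Hulls:\\
A Short Proof of the Exact Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kabluchko recently found integral formulas for the probability that
the convex hull of a Brownian motion or Brownian bridge in
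$\mathbb R^d$ contains a given point. We give a short proof of both
formulas for all $d\ge1$. The original argument passes from a Gaussian
point to a fixed point by means of Mellin transforms, generating
functions in the dimension, and analytic continuation. We replace
this passage by one application of Poisson's formula for a strip.
We also prove the Gaussian-point formulas, which the original
argument imports from a separate paper, so that only classical
results are quoted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}
By a \emph{path of type $B$} and duration $T>0$ we mean a standard
Brownian motion on $[0,T]$ started at $0$. A \emph{path of type $A$}
is a standard Brownian bridge from $0$ to $0$ on $[0,T]$. For
$\bullet\in\{B,A\}$ and $d\ge1$, let $\mathcal K_{d,T}^\bullet$ be the
convex hull of such a path in $\R^d$. With $e_1$ a unit vector, the
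\emph{absorption probabilities} are
\[
p_d^\bullet(r):=\Pp(re_1\in\mathcal K_{d,1}^\bullet),\qquad r>0.
\]
A hull that contains $re_1$ contains the segment $[0,re_1]$, so
$p_d^\bullet$ is nonincreasing.

\medskip
On the line, $p_1^\bullet$ is the tail of the maximum of the path and
is classical. Kabluchko computed $p_2^\bullet$ by a planar argument
in~\cite{KPlanar}, and then $p_d^\bullet$ for all $d$
in~\cite{KMain}, building on his work on Ornstein--Uhlenbeck
spirals~\cite{KSpirals}. The purpose of this note is to give a
simpler proof of the formulas for general $d$. No result of these
three papers is assumed.

\subsection{The absorption formulas}
For integers $m\ge0$ and $d\ge1$, and for $z\in\mathbb C$, $y>0$ and
$u\ge0$, put
\begin{align*}
\Psi_m(z)&:=\sum_{j=0}^\infty\frac{z^{m+2j}}{(m+2j)!},
&
G_d^B(y)&:=\int_0^\infty\frac{t^{d/2-1}}{\sqrt{1+t}}\,
\eee^{-y(1+t)}\,\dint t,
\\
P_d^B(u)&:=\Re\bigl[\ii^{-d}\Psi_d(u+\pi\ii/2)\bigr],
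&
P_d^A(u)&:=\Im\bigl[\ii^{-d}\Psi_{d+1}(u+\pi\ii)\bigr].
\end{align*}

\begin{theorem}[Kabluchko {\cite[Theorem~1.1]{KMain}}]
\label{thm:main}
Let $d\ge1$ be an integer. For all $r>0$,
\begin{align}
p_d^B(r)
&=\frac{\sqrt2\,r}{\pi^{3/2}}\int_0^\infty
\frac{P_d^B(\arsinh v)}{\sqrt{1+v^2}}\,
G_d^B\!\left(\frac{r^2(1+v^2)}2\right)\dint v,
\label{eq:main-B}\\
p_d^A(r)
&=\frac{2^{1-d/2}\Gamma(d/2)}{\pi}\,r^{2-d}\int_0^\infty
\frac{P_d^A(2\arsinh v)}{(1+v^2)^{(d+1)/2}}\,
\eee^{-2r^2(1+v^2)}\,\dint v.
\label{eq:main-A}
\end{align}
Both integrals are absolutely convergent and depend smoothly on
$r\in(0,\infty)$.
\end{theorem}

\subsection{Gaussian points, earlier methods, and plan of the proof}
Let $Z\sim N(0,I_d)$ be independent of the path, and write
$R_d:=\|Z\|$ and $c_d:=2^{d/2-1}\Gamma(d/2)$. By scaling and
rotational invariance,
\begin{equation}
\label{eq:average}
Q_d^\bullet(T):=\Pp(Z\in\mathcal K_{d,T}^\bullet)
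=\Ee\,p_d^\bullet\bigl(R_d/\sqrt T\bigr)
=\frac{T^{d/2}}{c_d}\int_0^\infty
p_d^\bullet(r)\,r^{d-1}\eee^{-Tr^2/2}\,\dint r.
\end{equation}
In particular, $Q_d^\bullet$ is continuous. We set $Q_0^\bullet:=1$.
The next statement is \cite[Theorem~5.1]{KSpirals}, with
$T=\sigma^{-2}$ in the notation used there.

\begin{proposition}[Absorption of a Gaussian point]
\label{prop:gaussian}
For all integers $d\ge0$ and all $T>0$,
\begin{align}
Q_d^B(T)&=\frac2\pi\int_0^{\pi/2}
\frac{\Psi_d(x_\phi)}{\cosh x_\phi}\,\dint\phi,
&&\text{where }\sinh x_\phi=\sqrt T\sin\phi,
\label{eq:gaussian-B}\\
Q_d^A(T)&=\frac{\Psi_{d+1}(\theta)}{\sinh\theta},
&&\text{where }2\sinh(\theta/2)=\sqrt T.
\label{eq:gaussian-A}
\end{align}
\end{proposition}

The scheme of making the point Gaussian, applying the conic Crofton
formula, and inverting the Laplace transform~\eqref{eq:average} is due
to Kabluchko and Zaporozhets~\cite{KZ}, who treated Gaussian
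polytopes. It underlies \cite{KSpirals,KMain}, and we keep it. What we
simplify is the way it is carried out.

\medskip
Section~\ref{sec:inversion} deduces Theorem~\ref{thm:main} from
Proposition~\ref{prop:gaussian}. In~\cite[Section~2]{KMain}, this is
done by summing Mellin transforms over all dimensions, evaluating
the sums through continued beta integrals, converting gamma products
into cosine integrals, extracting coefficients, and continuing in the
Mellin variable. We work in one fixed dimension and need none of
these steps. Up to powers of $\cosh u$, the factors $P_d^\bullet$ are
boundary values of bounded harmonic functions in a strip, and
Poisson's formula for these functions is already the required
inversion.

Section~\ref{sec:gaussian} proves Proposition~\ref{prop:gaussian},
which~\cite{KMain} takes as an input. As in~\cite{KSpirals}, we sample
the path on a grid and sum angles over the faces of a cone. Two
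devices keep this short. First, the sum over the first time of a
face is an expectation over the location of a maximum, so the
passage to the limit is just dominated convergence. Second, after a
Laplace transform in $T$ the limiting integral factorizes. The
second device, with its hyperbolic substitution, is borrowed from the
description of the Brownian convex minorant at an exponential time;
see Pitman and Ross~\cite{PR}. Random-walk probabilities were used
earlier to evaluate external angles by Gao and Vitale~\cite{GV}.

\section{Poisson's formula and proof of the absorption formulas}
\label{sec:inversion}

Throughout this section $d\ge1$ is fixed, and
$S:=\{z\in\mathbb C:|\Im z|\le\pi/2\}$.

\subsection{Inverting the Gaussian radial average}

\begin{lemma}[Inversion from boundary values]
\label{lem:inversion}
Let $H$ be holomorphic near $S$, bounded on $S$, even, and real on
$\R$. Put $b(u):=\Re H(u+\pi\ii/2)$ and
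\begin{equation}
\label{eq:f}
f(r):=\frac{2c_d}{\pi}\,r^{2-d}\int_0^\infty
b(u)\,\eee^{-(r\cosh u)^2/2}\cosh u\,\dint u.
\end{equation}
In the sector $|\arg r|<\pi/6$, the function $f$ is holomorphic and
$|f(r)|\le C|r|^{1-d}$. This bound persists if the integrand is
replaced by its modulus. Moreover,
\begin{equation}
\label{eq:inversion}
\Ee\,f\!\left(\frac{R_d}{\sinh x}\right)
=\frac{\sinh^dx}{\cosh x}\,H(x),\qquad x>0.
\end{equation}
\end{lemma}

\begin{proof}
In the sector we have $\Re(r^2)\ge|r|^2/2$. After the substitution
$v=\sinh u$, the integrand is therefore dominated by
$\|b\|_\infty\eee^{-|r|^2v^2/4}$. This gives the holomorphy and the
bound.

The bounded harmonic function $\Re H$ takes the value $b(u)$ at all
four points $\pm u\pm\pi\ii/2$. Poisson's formula for $S$, which is
the one for the right half-plane pulled back by $z\mapsto\eee^z$
(see also~\cite{Widder}), thus reads
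\[
H(x)=\frac1\pi\int_{\R}\frac{b(u)}{\cosh(u-x)}\,\dint u
=\frac{2\cosh x}{\pi}\int_0^\infty
\frac{b(u)\cosh u}{\cosh^2u+\sinh^2x}\,\dint u .
\]
On the other hand, with $s=\sinh x$, the density of $R_d$ and
Fubini's theorem give
\[
\Ee\,f(R_d/s)
=\frac{2s^d}{\pi}\int_0^\infty b(u)\cosh u
\int_0^\infty r\,\eee^{-r^2(\cosh^2u+s^2)/2}\,\dint r\,\dint u
=\frac{2s^d}{\pi}\int_0^\infty
\frac{b(u)\cosh u}{\cosh^2u+s^2}\,\dint u .
\]
Comparing the two displays proves~\eqref{eq:inversion}.
\end{proof}

\subsection{From a Gaussian point to a prescribed point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider
\[
H^B(z):=\frac{\Psi_d(z)}{\sinh^dz},
\qquad
H^A(z):=\frac{\Psi_{d+1}(2z)}{2\sinh^{d+1}z}.
\]
The function $\Psi_m$ has real coefficients, the parity of $m$, and a
zero of order $m$ at the origin, and $|\Psi_m(z)|\le\eee^{|z|}$. The
only zero of $\sinh$ in $S$ is the simple zero at the origin, and
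$|\sinh z|\ge|\sinh\Re z|$. Since $d\ge1$,
Lemma~\ref{lem:inversion} applies to both functions. From
$\sinh(u+\pi\ii/2)=\ii\cosh u$ we read off the boundary values
\begin{equation}
\label{eq:boundary}
b^B(u)=\frac{P_d^B(u)}{\cosh^du},
\qquad
b^A(u)=\frac{P_d^A(2u)}{2\cosh^{d+1}u}.
\end{equation}
Let $f^B,f^A$ be the corresponding functions~\eqref{eq:f}. We claim
that
\begin{equation}
\label{eq:solution}
p_d^B(r)=\frac2\pi\int_0^{\pi/2}
f^B\!\left(\frac r{\sin\phi}\right)\dint\phi,
\qquad
p_d^A(r)=f^A(2r),\qquad r>0.
\end{equation}

Since $|f^B(r/\sin\phi)|\le C|r|^{1-d}$ uniformly in $\phi$, both
right-hand sides are holomorphic and $O(|r|^{1-d})$ in the sector.
In particular, they are smooth on $(0,\infty)$. Evaluate them at
$r=R_d/\sqrt T$ and take expectations. By~\eqref{eq:inversion} with
$x=x_\phi$ and $x=\theta/2$, the results are the right-hand sides of
\eqref{eq:gaussian-B} and~\eqref{eq:gaussian-A}. So, by
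Proposition~\ref{prop:gaussian}, the two sides of each identity
in~\eqref{eq:solution} have the same transform~\eqref{eq:average}.
By uniqueness of Laplace transforms in the variable $r^2/2$, they
agree almost everywhere. A monotone function that agrees almost
everywhere on $(0,\infty)$ with a continuous one agrees with it
everywhere, and \eqref{eq:solution} follows. It remains to write it
out.

\medskip
\emph{Type B.}
For $y>0$, integrate $s^{-1/2}t^{d/2-1}\eee^{-y(1+s)(1+t)}$ over
$s,t>0$ in both orders, and then put $s=\cot^2\phi$. This gives the
following case of Kummer's transformation:
\[
\sqrt{\frac\pi y}\,G_d^B(y)
=\frac{\Gamma(d/2)}{y^{d/2}}\int_0^\infty
\frac{\eee^{-y(1+s)}}{\sqrt s\,(1+s)^{d/2}}\,\dint s
=\frac{2\Gamma(d/2)}{y^{d/2}}\int_0^{\pi/2}
\eee^{-y/\sin^2\phi}\sin^{d-2}\phi\,\dint\phi .
\]
Take $y=(r\cosh u)^2/2$. Then \eqref{eq:f}, \eqref{eq:boundary}
and~\eqref{eq:solution} yield
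\[
p_d^B(r)
=\frac{4c_d}{\pi^2}\,r^{2-d}\int_0^\infty
\frac{P_d^B(u)}{\cosh^{d-1}u}\int_0^{\pi/2}
\eee^{-y/\sin^2\phi}\sin^{d-2}\phi\,\dint\phi\,\dint u
=\frac{\sqrt2\,r}{\pi^{3/2}}\int_0^\infty P_d^B(u)\,G_d^B(y)\,\dint u .
\]
The bound in Lemma~\ref{lem:inversion} justifies the change in the
order of integration and gives absolute convergence. With
$v=\sinh u$, this is~\eqref{eq:main-B}.

\medskip
\emph{Type A.}
With $v=\sinh u$, the absolutely convergent expression~\eqref{eq:f}
for $f^A(2r)$ is the right-hand side of~\eqref{eq:main-A}.
\end{proof}

\section{Proof of the Gaussian-point formulas}
\label{sec:gaussian}

We prove Proposition~\ref{prop:gaussian} by computing the differences
\[
D_k^\bullet(T):=Q_{k-1}^\bullet(T)-Q_{k+1}^\bullet(T),\qquad k\ge1.
\]
We write $g_t(h):=(2\pi t)^{-1/2}\eee^{-h^2/(2t)}$ for the heat
kernel.

\subsection{Three classical facts}

\noindent\emph{The conic Crofton formula.}
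The solid angle $\alpha(C)$ of a polyhedral cone $C$ is its standard
Gaussian measure within its linear hull. Put
$\upsilon_k(C):=\sum_F\alpha(F)\alpha(N_F)$, where $F$ runs over the
$k$-dimensional faces of $C$ and $N_F$ is the normal cone at $F$. If
$C\subset\R^n$ is not a linear subspace and $V$ is a uniform random
subspace of codimension $d\in\{0,\dots,n\}$, then
\begin{equation}
\label{eq:crofton}
\Pp(C\cap V\ne\{0\})
=2\bigl(\upsilon_{d+1}(C)+\upsilon_{d+3}(C)+\cdots\bigr);
\end{equation}
see \cite[Theorem~6.5.5 and p.~261]{SW}, where the spherical indexing
is lower by one.

\medskip
\noindent\emph{Sparre Andersen's cyclic lemma.}
A real Brownian bridge of duration $j\delta$ is nonpositive at all the
times $0,\delta,\dots,(j-1)\delta$ with probability $1/j$. Indeed,
its maximum over these times is almost surely attained only once, and
the location is uniform because the law of the increments is
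invariant under cyclic shifts.

\medskip
\noindent\emph{The maximum and its location.}
A real path of either type and duration $L$ attains its maximum $M$ at
an almost surely unique time $\tau$. For Brownian motion, $\tau$, $M$
and the endpoint have the joint density~\cite{Shepp}
\[
\frac{h(h-y)}{\pi\,(t(L-t))^{3/2}}
\exp\left(-\frac{h^2}{2t}-\frac{(h-y)^2}{2(L-t)}\right),
\qquad 0<t<L,\quad h>\max\{0,y\}.
\]
Integrate out $y$ for type $B$; set $y=0$ and divide by $g_L(0)$ for
type $A$. With $m$ the variance of the path at time $t$, the result
is as follows:
\begin{equation}
\label{eq:maximum}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{type}&m&\text{density of }\tau&\text{law of $M$ given }\tau=t\\
\hline
B&t&1/\bigl(\pi\sqrt{t(L-t)}\bigr)&\sqrt m\,R_2\\
A&t(L-t)/L&1/L&\sqrt m\,R_3
\end{array}
\end{equation}

\subsection{An integral over the gaps}
Let $X$ be a real path of type $\bullet$ and duration $T$, let
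$\xi\sim N(0,1)$ be independent of it, and put $Y_t:=X_t-\xi$. Times
$0=t_0\le t_1<\dots<t_k<t_{k+1}=T$ cut $[0,T]$ into gaps of lengths
$\ell_i:=t_{i+1}-t_i$, $0\le i\le k$. We call the gaps with
$1\le i\le k-1$ \emph{inner}. Define
\[
J^\bullet:=\int_{(0,\infty)^k}
\exp\Bigl(-\frac12\Var\sum_{i=1}^ka_iY_{t_i}\Bigr)\dint a .
\]
The variance is at least $(a_1+\dots+a_k)^2$, so $J^\bullet$ is a
bounded continuous function of the gap lengths.

\begin{lemma}[Gap integral]
\label{lem:gaps}
For $k\ge1$ and $T>0$,
\begin{equation}
\label{eq:gaps}
D_k^\bullet(T)=\sqrt{\frac2\pi}\int_{0<t_1<\dots<t_k<T}
w^\bullet J^\bullet\prod_{i=1}^{k-1}g_{\ell_i}(0)\,
\dint t_1\cdots\dint t_k,
\end{equation}
where $w^B:=1/(\pi\sqrt{\ell_0\ell_k})$ and
$w^A:=1/\sqrt{T(\ell_0+\ell_k+\ell_0\ell_k)}$.
\end{lemma}

\begin{proof}
\emph{Reduction to a cone.}
Let $n>k$ and $\delta:=T/n$, and consider the grid
$\{0,\delta,\dots,T-\delta\}$. On it $Y$ is a nondegenerate Gaussian
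vector, so there is a basis $(y_t)$ of $\R^n$ with
$\langle y_s,y_t\rangle=\Ee[Y_sY_t]$. Let $C_n$ be the cone spanned by
this basis. A standard Gaussian $d\times n$ matrix maps $(y_t)$ to a
copy of the sampled $d$-dimensional path shifted by $-Z$. Its kernel
is a uniform subspace of codimension $d$, and it meets $C_n$
nontrivially exactly when the convex hull of the images contains $0$.
Thus, for $C=C_n$, \eqref{eq:crofton} is the probability that $Z$ lies
in the hull of the sampled path.

The sampled hulls lie in $\mathcal K_{d,T}^\bullet$ and converge to it
in the Hausdorff metric, so each of its interior points is eventually
covered. Its boundary is a Lebesgue null set. Hence the probability
tends to $Q_d^\bullet(T)$, which is trivially true for $d=0$ as well.
Subtracting the cases $d=k\pm1$ gives
\begin{equation}
\label{eq:limit}
D_k^\bullet(T)=2\lim_{n\to\infty}\upsilon_k(C_n).
\end{equation}

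\medskip
\emph{The angles of a face.}
The $k$-faces $F$ of $C_n$ are spanned by $y_{t_1},\dots,y_{t_k}$ for
grid times $t_1<\dots<t_k$. Put $L:=\ell_0+\ell_k$, and let $\Delta$
be the vector of increments of $X$ over the inner gaps. Its covariance
matrix has determinant $\kappa\,\ell_1\cdots\ell_{k-1}$, where
$\kappa=1$ in type $B$ and $\kappa=L/T$ in type $A$. Given $\Delta=0$,
the pieces of $X-X_{t_1}$ over the inner gaps are independent Brownian
bridges. Deleting the inner gaps from $X$ leaves an independent path
$X'$ of type $\bullet$ and duration $L$, with $X'_{\ell_0}=X_{t_1}$.
(For type $B$ this is independence of increments; for type $A$,
condition in addition on $X'_L=0$.) Put $m:=\Var X'_{\ell_0}$.

Since $\Var(Y_{t_1}\mid\Delta)=1+m$, the generators of $F$ have Gram
determinant $(1+m)\kappa\,\ell_1\cdots\ell_{k-1}$. Using them as
coordinates on $F$, we get
\[
\alpha(F)=(2\pi)^{-k/2}
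\sqrt{(1+m)\kappa\,\ell_1\cdots\ell_{k-1}}\;J^\bullet .
\]
The angle $\alpha(N_F)$ is the probability that $Y\le0$ on the grid,
given $Y_{t_1}=\dots=Y_{t_k}=0$, that is, given $\Delta=0$ and
$\xi=X'_{\ell_0}$. The last condition reweights the law of $X'$ by the
density $g_1(X'_{\ell_0})/g_{1+m}(0)$. Let $M_n$ and $\tau_n$ be the
maximum of $X'$ over $\{0,\delta,\dots,L-\delta\}$ and its location.
Applying the cyclic lemma to each inner gap, we get
\[
\alpha(N_F)=\sqrt{1+m}\;
\Ee\bigl[\eee^{-M_n^2/2};\,\tau_n=\ell_0\bigr]
\prod_{i=1}^{k-1}\frac{\delta}{\ell_i}.
\]

\medskip
\emph{Passage to the limit.}
Multiply the two angles and sum first over $\ell_0$, keeping the inner
gap lengths fixed:
\[
\upsilon_k(C_n)=\frac{\delta^{k-1}}{\sqrt{2\pi}}
\sum_{\ell_1,\dots,\ell_{k-1}}\sqrt\kappa\;
\Ee\bigl[(1+m)J^\bullet\eee^{-M_n^2/2}\bigr]
\prod_{i=1}^{k-1}g_{\ell_i}(0).
\]
Inside the expectation, $m$ and $J^\bullet$ are evaluated at
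$\ell_0=\tau_n$ and $\ell_k=L-\tau_n$. The sum is over positive
multiples of $\delta$ with total less than $T$; for $k=1$ it has one
term. Write it as an integral by rounding real variables
$\ell_1,\dots,\ell_{k-1}$ up to multiples of $\delta$. Rounding up
decreases the integrable product $\prod g_{\ell_i}(0)$, and the other
factors are bounded. Also, $(\tau_n,M_n)$ converges in law to
$(\tau,M)$, by scaling, continuity of paths, and uniqueness of $\tau$.
By dominated convergence, the limit is the corresponding integral
with $(\tau,M)$ in place of $(\tau_n,M_n)$. Finally,
\eqref{eq:maximum} and $\Ee\,\eee^{-mR_j^2/2}=(1+m)^{-j/2}$ show that,
in both types,
\[
\sqrt\kappa\,(1+m)\,
\Ee\bigl[\eee^{-M^2/2};\,\tau\in\dint\ell_0\bigr]
=w^\bullet\,\dint\ell_0 .
\]
Together with~\eqref{eq:limit}, this proves~\eqref{eq:gaps}.
\end{proof}

\subsection{The Laplace transform in the duration}

\begin{proof}[Proof of Proposition~\ref{prop:gaussian}]
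For $\lambda>0$, put
$\widehat D_k^\bullet:=\int_0^\infty
\eee^{-\lambda^2T/2}D_k^\bullet(T)\,\dint T$.
When \eqref{eq:gaps} is inserted, $\ell_0,\dots,\ell_k$ range freely
over $(0,\infty)$, and $T$ is their sum. All integrands below are
nonnegative, so we may integrate in any order.

In $J^\bullet$, use the variables $s_i:=a_{i+1}+\dots+a_k$, which
satisfy $s_0>\dots>s_k=0$. Then
$\sum a_iY_{t_i}=-s_0\xi+\sum_{i=0}^ks_i(X_{t_{i+1}}-X_{t_i})$ has
variance
\begin{equation}
\label{eq:variance}
s_0^2+\sum_{i=0}^k\ell_is_i^2\quad\text{in type }B,
\qquad
s_0^2+\sum_{i=0}^k\ell_is_i^2
-\frac1T\Bigl(\sum_{i=0}^k\ell_is_i\Bigr)^2\quad\text{in type }A.
\end{equation}
Each gap length will be integrated out by the Brownian resolvent
formula
\begin{equation}
\label{eq:resolvent}
\int_0^\infty g_\ell(h)\,\eee^{-(\lambda^2+s^2)\ell/2}\,\dint\ell
=\frac{\eee^{-\lambda h\cosh u}}{\lambda\cosh u},
\qquad s=\lambda\sinh u,\quad h\ge0.
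\end{equation}
The denominator cancels against $\dint s=\lambda\cosh u\,\dint u$.
In the variables $u_i$, the inner gaps therefore contribute only the
volume $(u_0-u_k)^{k-1}/(k-1)!$ of the set of
$(u_1,\dots,u_{k-1})$ with $u_0>u_1>\dots>u_k$.

\medskip
\emph{Type B.}
Here $w^B=2g_{\ell_0}(0)g_{\ell_k}(0)$, and the last gap contributes
$1/\lambda$ because $s_k=0$. Thus
\[
\widehat D_k^B=2\sqrt{\frac2\pi}\int_0^\infty
\frac{u^{k-1}}{(k-1)!}\,
\frac{\eee^{-(\lambda\sinh u)^2/2}}{\lambda}\,\dint u .
\]
We have $\eee^{-\lambda^2a/2}/\lambda
=\int_a^\infty\eee^{-\lambda^2T/2}g_{T-a}(0)\,\dint T$.
Uniqueness of Laplace transforms and continuity in $T$ now give
\begin{equation}
\label{eq:difference-B}
D_k^B(T)=\frac2\pi\int_0^{\arsinh\sqrt T}
\frac{u^{k-1}}{(k-1)!}\,\frac{\dint u}{\sqrt{T-\sinh^2u}}
=\frac2\pi\int_0^{\pi/2}
\frac{x_\phi^{k-1}}{(k-1)!\,\cosh x_\phi}\,\dint\phi .
\end{equation}

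\medskip
\emph{Type A.}
Two Gaussian integrals bring $w^A$ and $J^A$ into product form:
\begin{align*}
w^A&=2\sqrt{\frac{2\pi}T}\int_0^\infty
\eee^{-h^2/2}g_{\ell_0}(h)g_{\ell_k}(h)\,\dint h,\\
J^A&=\sqrt{\frac T{2\pi}}\int_{s_0>\dots>s_k}
\exp\Bigl(-\frac{(s_0-s_k)^2}2-\frac12\sum_{i=0}^k\ell_is_i^2\Bigr)
\dint s_0\cdots\dint s_k .
\end{align*}
In the second line $s_k$ ranges over $\R$; integrating it out with
the differences $s_i-s_k$ fixed recovers~\eqref{eq:variance}. The
powers of $T$ cancel, and \eqref{eq:resolvent} gives
\[
\widehat D_k^A=2\sqrt{\frac2\pi}\int_{u_0>u_k}
\frac{(u_0-u_k)^{k-1}}{(k-1)!}\int_0^\infty
\eee^{-E/2}\,\dint h\,\dint u_0\,\dint u_k,
\]
where
\[
E:=h^2+2\lambda h(\cosh u_0+\cosh u_k)
+\lambda^2(\sinh u_0-\sinh u_k)^2 .
\]
Write $u_0=\eta+\beta/2$, $u_k=\eta-\beta/2$ and
$\rho:=2\lambda\cosh\eta$, with $\eta\in\R$ and $\beta>0$. Then
$E=(h+\rho\cosh(\beta/2))^2-\rho^2$. Replace $h$ by the variable
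$\theta>\beta$ defined by
$h+\rho\cosh(\beta/2)=\rho\cosh(\theta/2)$. With
$\omega:=2\lambda\sinh(\theta/2)$, we have
\[
E=\omega^2+\omega^2\sinh^2\eta,
\qquad
\dint h=\tfrac12\,\omega\cosh\eta\,\dint\theta .
\]
The integral over $\eta$ is Gaussian in $\omega\sinh\eta$ and equals
$\sqrt{\pi/2}\,\eee^{-\omega^2/2}$. The integral over
$\beta\in(0,\theta)$ equals $\theta^k/k!$. Therefore
\[
\widehat D_k^A=2\int_0^\infty\frac{\theta^k}{k!}\,
\eee^{-2\lambda^2\sinh^2(\theta/2)}\,\dint\theta .
\]
Substituting $T=4\sinh^2(\theta/2)$, so that
$\dint T=2\sinh\theta\,\dint\theta$, we conclude as before that
\begin{equation}
\label{eq:difference-A}
D_k^A(T)=\frac{\theta^k}{k!\,\sinh\theta}.
\end{equation}

\medskip
\emph{The first two dimensions.}
Since $\Psi_j(z)-\Psi_{j+2}(z)=z^j/j!$, formulas
\eqref{eq:difference-B} and~\eqref{eq:difference-A} carry the
proposition from $d=k-1$ to $d=k+1$. For $d=0$, both right-hand sides
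equal $1$. For $d=1$, symmetry gives $Q_1^\bullet(T)=\Pp(|\xi|\le M)$,
where $M$ is the maximum of $X$. In type $B$, by~\eqref{eq:maximum},
$\tau=T\sin^2\phi$ with $\phi$ uniform on $(0,\pi/2)$, and
\[
\Pp(|\xi|\le M\mid\tau)
=\Ee\bigl[\eee^{-\xi^2/(2\tau)}\mid\tau\bigr]
=\sqrt{\frac\tau{1+\tau}}=\frac{\Psi_1(x_\phi)}{\cosh x_\phi}.
\]
In type $A$, the reflection principle gives
\[
\Pp(|\xi|\le M)=\Ee\,\eee^{-2\xi^2/T}=\sqrt{\frac T{T+4}}
=\tanh\frac\theta2=\frac{\Psi_2(\theta)}{\sinh\theta}.
\]
This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
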